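\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Shrinking targets for Sturmian sequences]{A short proof of the Chaika--Constantine shrinking target theorem for Sturmian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika and Constantine counted the times at which the Sturmian coding of a point fails to determine its next symbol. For almost every rotation and almost every point, they showed that the logarithm of this count is asymptotic to the logarithm of its mean. We give a short proof, which uses no independence estimates and applies uniformly to every point. The same counting lemma gives a short proof of their result that the logarithms cannot be removed.
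\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}

Let $\alpha\in(0,1)$ be irrational. Write $R_\alpha x=x+\alpha$ for the rotation of the circle $[0,1)=\mathbb R/\mathbb Z$, and $\lambda$ for Lebesgue measure. By Weyl's equidistribution theorem, the number of visits of an orbit to a fixed arc is asymptotic to its mean. A quantitative shrinking target problem asks how much of this survives when the arc shrinks with time. For concentric arcs, Chaika and Constantine gave the following answer, which we quote only for comparison.

\begin{thm}[\cite{CCiet}]
Almost every $\alpha$ has the following property. If $y\in[0,1)$, $jr_j$ is non-increasing and $\sum r_j=\infty$, then $\sum_{j\le N}\chi_{B(y,r_j)}(R_\alpha^jx)\sim\sum_{j\le N}2r_j$ for almost every $x$.
\end{thm}

In \cite{CC} they considered targets that come from the Sturmian coding. Put $c_i(x)=0$ if $R_\alpha^ix\in[0,\alpha)$, and $c_i(x)=1$ otherwise. Call $x$ \emph{undetermined at step $j$} if there is a point $y$ with
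\[c_i(y)=c_i(x)\ \text{ for } 0\le i\le j,\qquad c_{j+1}(y)\ne c_{j+1}(x).\]
Let $V_j$ be the set of such $x$. We prove the following two theorems.

\begin{thmA}
For almost every $\alpha$,
\[\lim_{N\to\infty}\frac{\log\sum_{j=1}^N\chi_{V_j}(x)}{\log\sum_{j=1}^N\lambda(V_j)}=1\]
for every $x\in[0,1)$, and the convergence is uniform in $x$.
\end{thmA}

\begin{thmB}
For almost every $\alpha$, the set of $x$ for which
\[\frac{\sum_{j=1}^N\chi_{V_j}(x)}{\sum_{j=1}^N\lambda(V_j)}\]
has a limit as $N\to\infty$ has measure zero.
\end{thmB}

Theorem A for almost every $x$ is the main theorem of \cite{CC}, and Theorem B is also proved there. What we contribute is shorter proofs and the extension of Theorem A to all $x$.

Most of the work for Theorem A in \cite{CC} goes into a lower bound for the count. The times are grouped into blocks, in each of which the sets $V_j$ are disjoint and cover more than half of the circle. Different blocks are shown to have exponentially decaying correlations, and a strong law of large numbers is deduced. We place the blocks differently, so that the sets in each block cover the \emph{whole} circle. Every point is then undetermined once in each block, and no probabilistic argument in $x$ is needed.

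For Theorem B we keep the idea of \cite{CC} of using a continued fraction element much larger than the sum of its predecessors. We compare the ratio at two times rather than at two nearby points, which removes the need for equidistribution and Luzin's theorem.

The geometry behind the argument is classical. The way an orbit subdivides the circle underlies the three distance theorem \cite{Sos}, whose connection with Sturmian words is surveyed in \cite{AB}. Our count is also, up to a bounded error, the depth of a search for $x$ in the binary search tree built from an orbit of the rotation. Devroye and Goudjil \cite{DG} studied these trees and related their height to the continued fraction of $\alpha$. We do not use any result of these papers.

\subsection{Notation and outline}

Write $\alpha=[0;a_1,a_2,\dots]$, with convergents $p_n/q_n$, where $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Put
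\[\theta_n=|q_n\alpha-p_n|,\qquad \sigma_n=a_1+\dots+a_n,\]
and let $\|y\|$ be the distance from $y$ to $\mathbb Z$. We use the following textbook facts, valid for $n\ge0$ (see \cite{Kh}):
\begin{gather}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad \theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1},\label{eq:rec}\\
\|k\alpha\|\ge\theta_{n-1}\quad\text{for }0<k<q_n,\label{eq:best}\\
\frac1{q_{n+1}+q_n}<\theta_n<\frac1{q_{n+1}}.\label{eq:size}
\end{gather}
For an integer $k\ge1$, the $\alpha$ with prescribed $a_1,\dots,a_n$ and with $a_{n+1}\ge k$ are the irrationals between $p_n/q_n$ and $(kp_n+p_{n-1})/(kq_n+q_{n-1})$. This interval has length $1/(q_n(kq_n+q_{n-1}))$. Dividing by the length for $k=1$ gives
\begin{equation}\label{eq:tail}
\frac1k\le\lambda(a_{n+1}\ge k\mid a_1,\dots,a_n)=\frac{q_n+q_{n-1}}{kq_n+q_{n-1}}\le\frac2k.
\end{equation}

Section \ref{sec:count} contains the counting lemma on which both theorems rest. Theorem B is proved in Section \ref{sec:B} and Theorem A in Section \ref{sec:A}. These last two sections are independent of each other.

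\section{Counting the undetermined steps}\label{sec:count}

Mark the points $z_k=(1-k)\alpha$, $k=0,1,2,\dots$, on the circle one at a time. For $k\ge1$, let $\mathcal Q_k$ be the partition of the circle into $k$ half-open arcs $[u,v)$ by the points $z_0,\dots,z_{k-1}$. Let $W_k$ be the arc of $\mathcal Q_k$ in which the next point $z_k$ falls. The first lemma is standard.

\begin{lem}\label{lem:arcs}
$V_j=W_{j+2}$ for all $j\ge0$.
\end{lem}

\begin{proof}
Suppose that the level sets of $(c_0,\dots,c_j)$ are the arcs of $\mathcal Q_{j+2}$, as is the case for $j=0$. The function $c_{j+1}$ is right-continuous and jumps exactly at $z_{j+1}$ and $z_{j+2}$. The first of these points is already marked, and the second is interior to $W_{j+2}$. So $c_{j+1}$ takes different values on the two parts into which $z_{j+2}$ cuts $W_{j+2}$, and is constant on every other arc of $\mathcal Q_{j+2}$. This proves both that $V_j=W_{j+2}$ and that the supposition holds for $j+1$.
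\end{proof}

Let $S_N=\sum_{1\le k<N}\chi_{W_k}$. This is non-decreasing in $N$, and by Lemma \ref{lem:arcs},
\begin{equation}\label{eq:shift}
S_{N+3}-2\le\sum_{j=1}^N\chi_{V_j}\le S_{N+3}.
\end{equation}

\begin{lem}\label{lem:count}
Fix $n\ge0$ and write $q=q_n$, $a=a_{n+1}$, $\theta=\theta_n$. There is a function $D:[0,1)\to\{1,\dots,a+1\}$, taking each of the values $1,\dots,a$ on a set of measure $q\theta$, such that
\[S_{(b+1)q}(x)=S_q(x)+\min(b,D(x))\qquad\text{for all $x$ and all integers }1\le b\le a.\]
\end{lem}

\begin{proof}
By \eqref{eq:best} and \eqref{eq:rec}, every arc of $\mathcal Q_q$ has length at least $\theta_{n-1}>a\theta$. (If $q=1$, the only arc has length $1\ge\theta_{n-1}$.) Also $z_{k+bq}=z_k\pm b\theta$, with a sign that depends only on $n$. Hence, for $1\le b\le a$, the block $z_{bq},\dots,z_{(b+1)q-1}$ puts exactly one point in each arc $I$ of $\mathcal Q_q$. That point is at distance $b\theta$ from the left end of $I$ if the sign is $+$, and from the right end if the sign is $-$.

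These $a$ points cut $I$ into $a+1$ half-open pieces. Number the pieces from that end, and let $D(x)$ be the number of the piece containing $x$. In each of the $q$ arcs, the first $a$ pieces have length $\theta$. When the $b$-th point of $I$ is marked, the arc it falls in is the union of the pieces $b,\dots,a+1$. Therefore
\[\sum_{k=bq}^{(b+1)q-1}\chi_{W_k}=\chi_{\{D\ge b\}},\]
and the lemma follows by summing over the first $b$ blocks.
\end{proof}

The case $b=1$ says that the arcs $W_k$ with $q_n\le k<2q_n$ tile the circle. This gives the lower bound in the next corollary. The upper bound appears in \cite{CC}.

\begin{cor}\label{cor:bounds}
For every irrational $\alpha$, every $x$ and every $n\ge0$,
\[\lfloor n/2\rfloor\le S_{q_n}(x)\le\sigma_n.\]
\end{cor}

\begin{proof}
By \eqref{eq:rec}, $q_{n+2}\ge2q_n$ and $q_{n+1}\le(a_{n+1}+1)q_n$. So the cases $b=1$ and $b=a_{n+1}$ of Lemma \ref{lem:count} give
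\[S_{q_{n+2}}\ge S_{q_n}+1,\qquad S_{q_{n+1}}\le S_{q_n}+a_{n+1}.\]
Now use induction, starting from $S_{q_1}\ge S_{q_0}=0$.
\end{proof}

\section{Failure of convergence without logarithms}\label{sec:B}

We first need very large continued fraction elements. The following statement is \cite[Proposition 2.1]{CC}. We prove it by the telescoping argument familiar from L\'evy's conditional Borel--Cantelli lemma.

\begin{prop}\label{prop:large}
For almost every $\alpha$, the sequence $a_{n+1}/\sigma_n$, $n\ge1$, is unbounded.
\end{prop}

\begin{proof}
Fix an integer $C\ge1$. Let $Z_n=\{\alpha: a_{i+1}<C\sigma_i\text{ for }1\le i<n\}$ and $Z=\bigcap_n Z_n$. It suffices to show that $\lambda(Z)=0$. Since $Z_n$ and $\sigma_n$ are determined by $a_1,\dots,a_n$, the lower bound in \eqref{eq:tail} gives
\[\sum_{n\ge1}\int_Z\frac{d\lambda}{\sigma_n}\le\sum_{n\ge1}\int_{Z_n}\frac{d\lambda}{\sigma_n}\le C\sum_{n\ge1}\lambda(Z_n\setminus Z_{n+1})\le C.\]
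Put $\tau_n=\min(\sigma_n,n^2)\le\sum_{i\le n}\min(a_i,n^2)$. For $n\ge3$, the upper bound in \eqref{eq:tail} gives
\[\int\tau_n\,d\lambda\le n\sum_{k\le n^2}\frac2k\le6n\log n.\]
By the Cauchy--Schwarz inequality, $\lambda(Z)^2\le\int\tau_n\,d\lambda\int_Z\tau_n^{-1}\,d\lambda$. Since $\tau_n^{-1}\le\sigma_n^{-1}+n^{-2}$, we get
\[\sum_{n\ge3}\frac{\lambda(Z)^2}{6n\log n}\le C+\sum_{n\ge3}\frac1{n^2}<\infty.\]
As $\sum 1/(n\log n)$ diverges, $\lambda(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F_N=S_N/\int S_N\,d\lambda$ for $N\ge2$. By Corollary \ref{cor:bounds}, $S_N\to\infty$ uniformly, so by \eqref{eq:shift} the ratio in the theorem is $(1+o(1))F_{N+3}(x)$. It is therefore enough to show that the set $X$ on which $F_N$ has a limit is null.

Fix $\alpha$ as in Proposition \ref{prop:large}, and let $n\to\infty$ along a sequence on which $\sigma_n/a_{n+1}\to0$. Let $q,a,\theta,D$ be as in Lemma \ref{lem:count}; all of them depend on $n$. By \eqref{eq:rec} and \eqref{eq:size},
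\[\frac1{a+2}<q\theta<\frac1a.\]
Since $a\to\infty$, it follows that $D/a$ converges in distribution to the uniform law on $[0,1]$. Put $b=\lceil\sqrt{a\sigma_n}\,\rceil$, so that $\sigma_n=o(b)$ and $b=o(a)$. We compare the two times $L=(b+1)q$ and $M=(a+1)q$. Since $0\le S_q\le\sigma_n$, Lemma \ref{lem:count} gives, uniformly in $x$,
\[\frac{S_L}{b}=\min\Big(1,\frac Db\Big)+o(1),\qquad \frac{S_M}{a}=\frac Da+o(1).\]

We have $\lambda(D<b)\le b/a\to0$, so the first formula shows that $\int S_L\,d\lambda\sim b$ and that $F_L\to1$ in measure. The second shows that $\int S_M\,d\lambda\sim a/2$, that $F_M\le2+o(1)$ everywhere, and that $F_M$ converges in distribution to the uniform law on $[0,2]$. Hence, for $0<\epsilon<1$,
\[\lambda\big(\{x:|F_M(x)-F_L(x)|<\epsilon\}\big)\to\epsilon.\]
If $x\in X$, then $\lim F_N(x)$ is finite by the bound on $F_M$, so $x$ lies in all but finitely many of these sets. By Fatou's lemma $\lambda(X)\le\epsilon$, and $\epsilon$ was arbitrary.
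\end{proof}

\section{Proof of Theorem A}\label{sec:A}

It remains to see that the two bounds of Corollary \ref{cor:bounds} agree on a logarithmic scale. The following well-known fact is the only condition we place on $\alpha$. Its proof is the usual fractional moment argument.

\begin{lem}\label{lem:sum}
For almost every $\alpha$, $\log\sigma_n\sim\log n$.
\end{lem}

\begin{proof}
Fix $s>1$ and choose $t$ with $1/s<t<1$. By \eqref{eq:tail}, $\lambda(a_i\ge k)\le2/k$, so $\int a_i^t\,d\lambda$ is bounded independently of $i$. Thus $\sum_i(a_i/i^s)^t$ has finite integral, and so converges for almost every $\alpha$. For such $\alpha$, the sum $K=\sum_i a_i/i^s$ is finite as well, because $t<1$. Hence $n\le\sigma_n\le Kn^s$ for all $n$. Now let $s\downarrow1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $\alpha$ as in Lemma \ref{lem:sum}. Given $N$, choose $n$ with $q_n\le N+3<q_{n+1}$. By \eqref{eq:shift} and Corollary \ref{cor:bounds},
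\[\lfloor n/2\rfloor-2\le\sum_{j=1}^N\chi_{V_j}(x)\le\sigma_{n+1}\qquad\text{for every }x.\]
Integrating in $x$ shows that $\sum_{j=1}^N\lambda(V_j)$ lies between the same bounds. Neither bound depends on $x$, and the logarithm of each is $(1+o(1))\log n$ as $N\to\infty$. The theorem follows.
\end{proof}

\end{document}
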